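\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\go}{\omega}
\newcommand{\tf}{\textnormal{\textsc{f}}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Correlation lengths for pinning models]{Correlation lengths for random polymer models:\\ a short proof with linear rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

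\begin{abstract}
We give a short and elementary proof of Toninelli's upper bounds on the two-point function of disordered pinning models in the localized phase. When the contact set is generated from left to right, the probability of a contact has a lower bound which does not depend on the past, and the resulting coupling estimate telescopes. The argument also removes the loss in the exponents. The almost-sure and disorder-averaged decay rates are at least $\kappa\tf$ and $\kappa\mu$, where $\tf$ is the free energy, $\mu$ is the decay rate of the averaged inverse partition function, and $\kappa>0$ is an explicit constant depending only on the renewal law. If that law is non-increasing, then $\kappa=1$.
\end{abstract}

\maketitle

\section{Introduction and motivations}

This note concerns two related questions.

\begin{itemize}
\item {\sl Correlation lengths of pinned polymers.} In a pinning model, the contacts of a polymer with a defect line form a renewal set $\tau$, whose jump law $K(.)$ has a power-law tail, and each contact collects a random reward. In the localized phase correlations decay exponentially \cite{GT}. How small can the decay rate become near the critical point? One expects the almost-sure rate to be comparable to the free energy $\tf$, and the disorder-averaged rate to a companion quantity $\mu$, defined in \eqref{eq:Fmu} below.

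Toninelli showed that the rates are exactly $\tf$ and $\mu$ for a wetting model built on the simple random walk \cite{T1}. For general $K(.)$ he proved in \cite{T2} that they are at least of order $\tf^{1+\epsilon}$ and $\mu^{1+\epsilon}$, with a prefactor polynomial in $1/\mu$ in the averaged case. His proof embeds $\tau$ in a continuous-time process containing Bessel excursions. It then combines hitting-time asymptotics, an FKG estimate for Bessel bridges and two coarse-graining arguments to make two copies of the process meet. Exponential decay has since been extended to more general disorder \cite{GZ,GLZ}, but we know of no other proof of the bounds of \cite{T2}.

\item {\sl Speed of convergence in the renewal theorem.} Without disorder, the infinite-volume model is a renewal process with jump law proportional to $K(n)e^{-\tf n}$, and the question is how fast its renewal sequence converges. Giacomin \cite{G08} proved by generating functions that the rate equals $\tf$ when $\tf$ is small (for $\alpha>1$ in \eqref{eq:K}), and showed that this can fail away from criticality. A classical approach to such questions goes through the hazard rates of the jump law: see Lindvall \cite{Li} for couplings built on hazard rates, and Berenhaut and Lund \cite{BL} for geometric convergence rates derived from them.
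\end{itemize}

We show that the hazard-rate approach applies to the first question as well, for each fixed realization of the disorder. It gives the theorems of \cite{T2} with $\epsilon=0$. The use of a coupling for this problem comes from \cite{T1,T2}, and the coupling we choose is the standard one associated with a Doeblin minorization. What we add is the observation that the disordered hazard rates have a minorant whose cumulative effect is bounded by a ratio of partition functions (Lemma \ref{lem:hazard} and Proposition \ref{prop:T}).

\section{Notations and main result}

The setting is that of \cite{T2}. Let $K(.)$ be a probability on $\N=\{1,2,\ldots\}$ of the form
\begin{equation}\label{eq:K}
K(n)=\frac{L(n)}{n^\alpha},\qquad 1\le\alpha<\infty,
\end{equation}
with $L(.)$ strictly positive and slowly varying. The proofs use only two consequences of \eqref{eq:K}:
\begin{equation}\label{eq:kappa}
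\kappa:=\inf_{1\le m\le n}\frac{K(m)}{K(n)}\in(0,1],
\qquad
a:=\inf_{n\ge1}n^{\alpha+1}K(n)\in(0,1].
\end{equation}
Both follow from $0<K\le1$ and Potter's bound \cite[Theorem 1.5.6]{BGT}, by which $L(m)/L(n)\le2\max(m/n,n/m)$ for all sufficiently large $m$ and $n$.

The charges $\{\go_n\}_{n\in\Z}$ are IID, bounded, centered and of variance one, with law $\bbP$. For $\beta\ge0$ and $h\in\R$ put $z_n:=e^{\beta\go_n-h}$. Intervals of sites are understood as subsets of $\Z$. Given $x<y$, assign to each set $\tau=\{x=t_0<t_1<\dots<t_j=y\}$ the weight
\begin{equation}\label{eq:weight}
\prod_{i=1}^jK(t_i-t_{i-1})\,z_{t_i}.
\end{equation}
The partition function $Z_{x,y}=Z_{x,y,\go}$ is the sum of these weights, with $Z_{x,x}:=1$. The Gibbs measure $\bP_{x,y,\go}$ is obtained by normalizing them. Keeping only the sets which contain $n$, one gets
\begin{equation}\label{eq:super}
Z_{x,y}\ge Z_{x,n}Z_{n,y},\qquad x\le n\le y.
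\end{equation}
By superadditivity the limits
\begin{equation}\label{eq:Fmu}
\tf:=\lim_{n\to\infty}\frac1n\log Z_{0,n},
\qquad
\mu:=-\lim_{n\to\infty}\frac1n\log\bbE\frac1{Z_{0,n}}
\end{equation}
exist, the first one almost surely and with a non-random value \cite[Chapter 4]{G07}. The localized phase is $\cL:=\{(\beta,h):\tf>0\}$.

A local observable is a real function of $\tau\cap I$ for a finite set $I$, its support. In $\cL$ one has $0<\mu\le\tf$, and almost surely the expectations of local observables converge as $x\to-\infty$, $y\to\infty$, defining a measure $\bP_{\infty,\go}$ \cite{GT}. These facts serve only to give a meaning to the statements, since our estimates are proved in finite volume (see also Remark \ref{rem:limit}).

Write $\bar\mu:=\min(\mu,1)$ and
\[
\cC_\go(k):=\bP_{\infty,\go}(k\in\tau\,|\,0\in\tau)-\bP_{\infty,\go}(k\in\tau).
\]
We begin with the disorder average.

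\begin{theorem}\label{th:av}
Let $0<c<\kappa$. There is $C<\infty$, depending only on $K(.)$ and $c$, such that for all $(\beta,h)\in\cL$ and $k\in\N$
\begin{equation}\label{eq:av}
\bbE\,|\cC_\go(k)|\le\frac{C}{\bar\mu^{\,2\alpha+3}}\,e^{-c\mu k}.
\end{equation}
\end{theorem}

For typical disorder, $\tf$ takes the place of $\mu$.

\begin{theorem}\label{th:as}
Let $0<c<\kappa$ and $(\beta,h)\in\cL$. There is an almost surely finite $C(\go)=C(\go,c,\beta,h)$ such that for all $k\in\N$
\begin{equation}\label{eq:as}
|\cC_\go(k)|\le C(\go)\,e^{-c\tf k}.
\end{equation}
\end{theorem}

The same proof covers general observables.

\begin{theorem}\label{th:AB}
Let $A$ and $B$ be local observables supported in $(-\infty,0]$ and $[k,\infty)$ respectively, with $\|A\|_\infty,\|B\|_\infty\le1$. Then \eqref{eq:av} and \eqref{eq:as} hold, with the same constants, for $\bE_{\infty,\go}(AB)-\bE_{\infty,\go}(A)\bE_{\infty,\go}(B)$ in place of $\cC_\go(k)$.
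\end{theorem}

\begin{rem}[Comparison with \cite{T2}]
For $\epsilon>0$, the bounds stated in \cite[Section 2]{T2} have right-hand sides
\begin{equation}\label{eq:old}
\frac{1}{C_1\mu^{1/C_1}}\,e^{-kC_1\mu^{1+\epsilon}}
\qquad\text{and}\qquad
C_2(\go)\,e^{-kC_1\tf^{1+\epsilon}},
\end{equation}
where $C_1=C_1(\epsilon,\beta,h)$ is bounded away from zero on bounded subsets of $\cL$. To recover them, take $c=\kappa/2$ and
\[
C_1=\min\Big(\frac\kappa2,\frac1C,\frac1{2\alpha+3}\Big)\max(1,\tf)^{-\epsilon},
\]
and recall that $\mu\le\tf\le\beta\|\go_0\|_\infty+|h|$.

This gives \eqref{eq:old} exactly, except that for $\mu>1$, far from criticality, the prefactor contains $\bar\mu$ instead of $\mu$. Such a correction is necessary. If $\mu>1$, the supremum over $C_1>0$ of the first expression in \eqref{eq:old} tends to $0$ as $\epsilon\to\infty$, so the uncorrected bound would force $\cC_\go(k)=0$ for every $k$. For $\beta=0$ and $h$ very negative, the jump law proportional to $K(n)e^{-\tf n}$ would then be geometric, contradicting \eqref{eq:K}.
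\end{rem}

\begin{rem}[Sharpness]
If $K(.)$ is non-increasing then $\kappa=1$, so the almost-sure and averaged correlation lengths are at most $1/\tf$ and $1/\mu$. These are their exact values in the model of \cite{T1}. We do not address lower bounds on correlations for general $K(.)$.
\end{rem}

\section{Sketch of the idea: forced contacts and coupling}

Consider first a renewal with jump law proportional to $K(n)e^{-bn}$, $b>0$. Given that its last point before $t$ is $t-m$, it avoids $t$ with probability
\[
1-\frac{K(m)}{\sum_{j\ge0}K(m+j)e^{-bj}}\le\frac1{1+\kappa(e^b-1)}\le e^{-\kappa b}.
\]
The bound does not involve $m$. At each site, then, we can force all copies of the process to renew together with probability $1-e^{-\kappa b}$. Hence the renewal sequence $u_k$ and its limit satisfy $|u_k-u_\infty|\le e^{-\kappa bk}$. This is Doeblin's classical argument.

With disorder, the factor $e^{-bn}$ is replaced by an irregular sequence $w_n$, the weight of the system from $n$ onwards. The probability of a forced contact now varies with the site and depends on all the charges to its right. However, it need not be estimated site by site. The probability that no contact is forced at $t$ is at most $(H_t/H_{t-1})^\kappa$, where $H_t=\sum_{n>t}w_n$, and these factors telescope.

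\section{The Markov process and the coupling inequality}

Fix $\go$ and integers $x<0<k<y$. For $x<t\le y$ define
\begin{equation}\label{eq:wH}
w_t:=z_tZ_{t,y},\qquad H_t:=\sum_{n=t+1}^yw_n,\qquad p_t:=\frac{\kappa w_t}{\kappa w_t+H_t}.
\end{equation}
The position of the most recent contact is a Markov chain, with the following transition probabilities.

\begin{lemma}\label{lem:hazard}
Condition $\bP_{x,y,\go}$ on $\tau\cap[x,t-1]$, and let $s$ be the largest point of this set. The conditional probability that $t\in\tau$ equals
\begin{equation}\label{eq:q}
q_t(s):=\frac{K(t-s)\,w_t}{\sum_{n=t}^yK(n-s)\,w_n},
\end{equation}
and $q_t(s)\ge p_t$ for every $s<t$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, the configurations with the given past whose next point is $n\in[t,y]$ have total weight $K(n-s)w_n$, times a factor independent of $n$. This proves \eqref{eq:q}. For the lower bound, use $K(n-s)\le K(t-s)/\kappa$ in the terms $n>t$ of the denominator.
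\end{proof}

Let $U_1,\dots,U_y$ be independent uniform variables on $(0,1)$, with joint law $\bQ$. We extend every possible past $\sigma$ (a subset of $[x,0]$ containing $x$) to a set $\tau^\sigma\subset[x,y]$, using the same variables for all $\sigma$. For $t=1,\dots,y$ in turn, add the site $t$ if and only if $U_t\le q_t(s)$, where $s$ is the largest point present so far. By Lemma \ref{lem:hazard}, $\tau^\sigma$ has law $\bP_{x,y,\go}(\,\cdot\,|\,\tau\cap[x,0]=\sigma)$. Put
\[
\cT:=\min\{t\ge1:U_t\le p_t\},
\]
which is at most $y$ because $p_y=1$. All the sets $\tau^\sigma$ contain $\cT$, and therefore they all agree on $[\cT,y]$. Thus, for $B$ supported in $[k,y]$, the function $g(\sigma):=\bE_{x,y,\go}(B\,|\,\tau\cap[x,0]=\sigma)$ satisfies
\begin{equation}\label{eq:osc}
\max g-\min g\le(\max B-\min B)\,\bQ(\cT>k).
\end{equation}

Take $B=\ind_{\{k\in\tau\}}$. The probability of $k\in\tau$, with or without conditioning on $0\in\tau$, is an average of values of $g$. Hence
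\begin{equation}\label{eq:c1}
\big|\bP_{x,y,\go}(k\in\tau\,|\,0\in\tau)-\bP_{x,y,\go}(k\in\tau)\big|\le\bQ(\cT>k).
\end{equation}
Next take $A,B$ as in Theorem \ref{th:AB}, with supports inside $[x,y]$. By \eqref{eq:osc}, $g$ stays within $\bQ(\cT>k)$ of a constant, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:c2}
\big|\Cov_{x,y,\go}(A,B)\big|=\big|\Cov_{x,y,\go}\big(A,g(\tau\cap[x,0])\big)\big|\le\bQ(\cT>k).
\end{equation}

\section{Upper bounds on the coupling time}

For $j\ge0$ set
\[
R_j(\go):=\sum_{n>j}\frac{z_n}{Z_{0,n}}.
\]
This series does not depend on $x$ or $y$. In $\cL$ it converges almost surely, by \eqref{eq:Fmu}.

\begin{proposition}\label{prop:T}
For every $\go$ and all $x<0<k<y$,
\[
\bQ(\cT>k)\le R_k(\go)^\kappa.
\]
\end{proposition}

\begin{proof}
Since $1+\kappa u\ge(1+u)^\kappa$ for $u\ge0$, and $H_t+w_t=H_{t-1}$,
\[
\bQ(\cT>k)=\prod_{t=1}^k\Big(1+\kappa\frac{w_t}{H_t}\Big)^{-1}
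\le\prod_{t=1}^k\Big(\frac{H_t}{H_{t-1}}\Big)^\kappa
=\Big(\frac{H_k}{H_0}\Big)^\kappa.
\]
From $K\le1$ we get $H_0\ge\sum_{n=1}^yK(n)w_n=Z_{0,y}$. From \eqref{eq:super} we get $w_n\le Z_{0,y}\,z_n/Z_{0,n}$ for $1\le n\le y$, so that
\begin{equation}\label{eq:HR}
H_j\le Z_{0,y}R_j,\qquad 0\le j<y.
\end{equation}
Hence $H_k/H_0\le R_k$.
\end{proof}

Let now $(\beta,h)\in\cL$. Lemma \ref{lem:hazard} and \eqref{eq:HR} show that
\[
\bP_{x,y,\go}(0\in\tau)\ge p_0\ge\frac{\kappa z_0}{\kappa z_0+R_0}>0,
\]
so the conditioning in \eqref{eq:c1} passes to the infinite-volume limit. From \eqref{eq:c1}, \eqref{eq:c2} and Proposition \ref{prop:T} we obtain, almost surely,
\begin{equation}\label{eq:master}
|\cC_\go(k)|\le R_k(\go)^\kappa,
\qquad
|\Cov_{\infty,\go}(A,B)|\le R_k(\go)^\kappa.
\end{equation}
It remains to bound $R_k^\kappa$. Write $\theta:=c/\kappa\in(0,1)$.

\subsection{The average case}
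By Lemma \ref{lem:Z} in the appendix,
\[
\bbE R_k\le\frac1{a^2}\sum_{m\ge k}(m+1)^{2\alpha+2}e^{-\mu m}
\le\frac{e^{-\theta\mu k}}{a^2}\sum_{m\ge0}(m+1)^{2\alpha+2}e^{-(1-\theta)\bar\mu m}
\le\frac{C\,e^{-\theta\mu k}}{\bar\mu^{\,2\alpha+3}},
\]
where $C\ge1$ depends only on $a$, $\alpha$ and $\theta$. Since $\kappa\le1$, Jensen's inequality gives
\[
\bbE(R_k^\kappa)\le(\bbE R_k)^\kappa\le\frac{C}{\bar\mu^{\,2\alpha+3}}\,e^{-c\mu k}.
\]
With \eqref{eq:master}, this proves Theorem \ref{th:av} and the averaged part of Theorem \ref{th:AB}. \qed

\subsection{The almost-sure case}
By \eqref{eq:Fmu} and the boundedness of the charges, $D(\go):=\sup_{n\ge1}e^{\theta\tf n}z_n/Z_{0,n}$ is almost surely finite. Summing a geometric series,
\[
R_k^\kappa\le\Big(\frac{D(\go)}{e^{\theta\tf}-1}\Big)^\kappa e^{-c\tf k}.
\]
With \eqref{eq:master}, this proves Theorem \ref{th:as} and the rest of Theorem \ref{th:AB}. \qed

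\begin{rem}\label{rem:limit}
The same coupling shows that $\bP_{\infty,\go}$ exists. Move the origin to a site $s<k$ and note that $q_t$ does not depend on $x$. For $x,x'<s$ and $B$ supported in $[k,y]$, this gives
\[
|\bE_{x,y,\go}B-\bE_{x',y,\go}B|
\le2\|B\|_\infty\Big(\sum_{n>k}\frac{z_n}{Z_{s,n}}\Big)^\kappa
\le\frac{2\|B\|_\infty}{Z_{s,k}^{\,\kappa}}\Big(\sum_{n>k}\frac{z_n}{Z_{k,n}}\Big)^\kappa.
\]
In $\cL$ the right-hand side tends to zero almost surely as $s\to-\infty$, by \eqref{eq:Fmu} applied to the reflected charges, and it does not depend on $y$. Reflecting the line controls the dependence on $y$ in the same way.
\end{rem}

\appendix

\section{An estimate on the partition function}

We need a finite-size form of the definition of $\mu$. An estimate of this type appears in \cite[Appendix B]{T2}. Here it is proved directly, by the usual comparison of pinned and free boundary conditions, with constants independent of $\beta$ and $h$.

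\begin{lemma}\label{lem:Z}
For every $m\in\N$,
\[
\bbE\,\frac{z_{m+1}}{Z_{0,m+1}}\le\frac{(m+1)^{2\alpha+2}}{a^2}\,e^{-\mu m}.
\]
\end{lemma}

\begin{proof}
Let $W_m$ be the partition function of $[1,m]$ with both ends free:
\[
W_m:=1+\sum_{r\ge1}\ \sum_{1\le t_1<\dots<t_r\le m}z_{t_1}\prod_{i=2}^rK(t_i-t_{i-1})\,z_{t_i}.
\]
The ratio $Z_{0,m+1}/z_{m+1}$ is the same sum with each term multiplied by one or two factors $K(n)$, $n\le m+1$. By \eqref{eq:kappa}, therefore,
\begin{equation}\label{eq:ZW}
\frac{a^2}{(m+1)^{2\alpha+2}}\,W_m\le\frac{Z_{0,m+1}}{z_{m+1}}\le W_m.
\end{equation}
Cut $[1,jm]$ into $j$ intervals of length $m$, and delete the factors $K(.)\le1$ which join points of different intervals. This bounds $W_{jm}$ above by a product of $j$ independent copies of $W_m$. Hence
\[
\Big(\bbE\frac1{W_m}\Big)^j\le\bbE\frac1{W_{jm}}\le\bbE\frac{z_{jm+1}}{Z_{0,jm+1}}.
\]
Take $j$-th roots and let $j\to\infty$. As the $z_n$ are bounded, \eqref{eq:Fmu} yields $\bbE(1/W_m)\le e^{-\mu m}$. The first inequality in \eqref{eq:ZW} completes the proof.
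\end{proof}

\end{document}
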